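\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\bar{\Omega}}
\newcommand{\Tb}{\bar{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Uniqueness of two-reflector systems, Kantorovich potentials and the roughness of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in three-dimensional space the illuminated parts of two reflectors which reshape a collimated beam are unique, within each of the two types and up to translation, whenever one of the beams has connected cross section. In higher dimensions this is false, and we find the exact roughness of connecting paths at which uniqueness is lost.
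\end{abstract}

\section{Introduction}

Let a collimated beam travel along the last coordinate axis of $\R^{n+1}$, $n\ge2$, through a bounded aperture $\Omega\subset\R^n$, with intensity $I\ge0$. It is reflected first by the graph of a function $z$ over $\Ob$ and then by the graph of a function $w$ over a second aperture $\Tb$. The functions are to be chosen so that the light leaves in its original direction with a prescribed intensity $L\ge 0$. The intensities may vanish on parts of the apertures. The actual cross sections of the beams are therefore the supports $X$ and $Y$ of the measures $I\,dx$ and $L\,dp$, and only the parts of the reflectors above these sets are illuminated.

Glimm and Oliker \cite{GO} identified this problem with the quadratic Monge--Kantorovich problem \cite{Br}, the reflectors playing the role of Kantorovich potentials. Their main theorem gives weak solutions of two types, A and B, and shows that within each type the ray tracing map is unique. They deduce that the reflectors themselves are unique up to a common translation if $I>0$ throughout the domain $\Omega$.

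The standard uniqueness theorem for Kantorovich potentials makes a similar assumption, namely that one support is the closure of a connected open set \cite[Proposition 7.18]{Sa}. Staudt, Hundrieser and Munk \cite{SHM} treated supports with several such components. The strongest result known to us is due to Ford \cite{Fo}: it is enough that any two points of one support be joined in it by a rectifiable path. Ford also gives a sufficient condition for unions of such sets, describes the set of all potentials through finite chains, and bounds its diameter when the support is close to a set connected by arcs of bounded length and curvature. He asks whether connectedness alone implies uniqueness, and whether rectifiability is the correct limiting hypothesis \cite[Open problem 2]{Fo}.

In this paper we answer both questions for the two-reflector problem, that is, for the quadratic cost and compact supports. In the physical case $n=2$ connectedness of $X$ or of $Y$ suffices. More precisely, for arbitrary $I$ and $L$ uniqueness fails if and only if the system splits into two separate subsystems, one of which is free to slide along the axis. If $X$ is connected up to gaps of size $r$, two solutions differ from translates of each other by $O(\log^{-2}(1/r))$, and this rate is sharp.

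For $n\ge3$ connectedness does not suffice, even if both supports are path connected and both intensities are smooth. Let $\delta_m(\gamma)$ be the least $\delta$ such that the path $\gamma$ can be cut into $m$ consecutive pieces of diameter at most $\delta$. Rectifiable paths are those with $\delta_m=O(1/m)$. We prove uniqueness when the points of one support are joined by paths with
\[
\sum_{m=1}^\infty \frac{1}{m^{2-1/n}\,\delta_m(\gamma)}=\infty ,
\]
and we construct a counterexample for every rate of decay of $\delta_m$ which makes this series converge. In particular, paths of finite $q$-variation guarantee uniqueness exactly when $q\le n/(n-1)$. For $n\ge3$ this is the best possible condition on the size of $\delta_m$; we do not claim that it is necessary for each individual support.

The question is related to the Morse--Sard theorem, since the difference of two solutions is a difference of convex functions which is critical, in a weak sense, on all of $X$. Sard's theorem for such functions of two variables goes back to Landis; see Pavlica and Zaj\'{\i}\v{c}ek \cite{PZ}. The qualitative fact that we need for $n=2$ can also be derived from a theorem of Bates \cite{Ba} (Remark \ref{bates}), and H\"older conditions of order greater than one on plane arcs were studied by Besicovitch and Schoenberg \cite{BS}. The series test and the logarithmic rate rest on a finer estimate, which we prove here. Measuring a path by the number of small pieces into which it can be cut is an idea used by Aizenman and Burchard \cite{AB}. Our counterexample starts from Whitney's construction \cite{Wh} of a function which is not constant on an arc of critical points. The additional step is to dominate its unbounded Hessian by that of a convex function.

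The paper is arranged as follows. Section \ref{stat} recalls the weak solutions of \cite{GO} and poses the uniqueness problem. In section \ref{comp} we derive an inequality for the difference of two solutions. Section \ref{sard} contains the estimate of Morse--Sard type, which is applied to this difference in section \ref{conn}. The examples are constructed in section \ref{ex}. The main theorem is stated and proved in section \ref{main}.

The uniqueness results for connected supports extend to singular measures and to all $C^2$ costs; see Remark \ref{costs}.

\section{Statement of the problem}\label{stat}

Let $\Omega,T\subset\R^n$ be bounded domains and let $\beta>0$ be the reduced optical path length. Let $I$ on $\Omega$ and $L$ on $T$ be nonnegative integrable functions with the same positive integral. We write $D_X$ and $D_Y$ for the diameters of the supports $X\subset\Ob$ and $Y\subset\Tb$, and $|E|$ for the Lebesgue measure of a set $E$. A \emph{plan} is a measurable map which pushes $I\,dx$ forward to $L\,dp$.

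Following \cite{GO}, a pair $(z,w)\in C(\Ob)\times C(\Tb)$ is a \emph{two-reflector of type A} if
\[
z(x)=\max_{p\in\Tb}\Big[w(p)+\frac{\beta^2-|x-p|^2}{2\beta}\Big],\qquad
w(p)=\min_{x\in\Ob}\Big[z(x)-\frac{\beta^2-|x-p|^2}{2\beta}\Big].
\]
For type B the maximum and the minimum are interchanged. In terms of the potentials
\[
V(x)=\frac{|x|^2}{2}+\beta z(x)-\frac{\beta^2}{2},\qquad U(p)=\frac{|p|^2}{2}-\beta w(p),
\]
the conditions for type A read
\begin{equation}\label{conj}
V(x)=\max_{p\in\Tb}\,[\langle x,p\rangle-U(p)],\qquad
U(p)=\max_{x\in\Ob}\,[\langle x,p\rangle-V(x)].
\end{equation}
We call $(x,p)$ a \emph{contact pair} if $V(x)+U(p)=\langle x,p\rangle$. The ray tracing map $P=\nabla V$ is defined almost everywhere in $\Omega$, and $(x,P(x))$ is a contact pair. A two-reflector is a \emph{weak solution} if $P$ is a plan. (The further requirement in \cite{GO} that every $p\in\Tb$ be reached holds automatically, because the extrema are attained.) We use the following result.

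\begin{theorem}[{\cite[Theorem 7.1]{GO}}]\label{GOthm}
Weak solutions of both types exist. The ray tracing maps of two solutions of the same type agree $I\,dx$-almost everywhere.
\end{theorem}

\begin{definition}
A weak solution $(z,w)$ is \emph{rigid} if for every weak solution $(z',w')$ of the same type there is a constant $a$ with $z'=z+a$ on $X$ and $w'=w+a$ on $Y$.
\end{definition}

If $X=\Ob$ or $Y=\Tb$, the defining formulas then give $z'=z+a$ and $w'=w+a$ on the whole apertures.

\begin{problem}\label{prob}
Find the conditions on $X$ and $Y$ under which weak solutions are rigid.
\end{problem}

The answer involves two notions. The first describes the evident obstruction.

\begin{definition}
A weak solution \emph{splits} if there are partitions $X=X_1\cup X_2$ and $Y=Y_1\cup Y_2$ into disjoint nonempty compact sets such that $\int_{X_1}I\,dx=\int_{Y_1}L\,dp$ and $X_1\times Y_2$ contains no contact pair.
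\end{definition}

\begin{definition}
For a continuous path $\gamma:[0,1]\to\R^n$ put
\[
\delta_m(\gamma)=\min_{0=t_0\le\dots\le t_m=1}\ \max_i\ \diam\gamma([t_{i-1},t_i]),\qquad
S(\gamma)=\sum_{m=1}^\infty\frac{m^{1/n-2}}{\delta_m(\gamma)}\in(0,\infty].
\]
A set $E\subset\R^n$ is \emph{tame} if it has a dense subset any two points of which are joined by a path $\gamma$ in $E$ with $S(\gamma)=\infty$.
\end{definition}

Tame sets are connected. We have $S(\gamma)=\infty$ whenever $\delta_m=O(m^{1/n-1}\log m)$. A path of finite $q$-variation has a $1/q$-H\"older parametrization, so that $\delta_m=O(m^{-1/q})$, and $S(\gamma)=\infty$ if $q\le n/(n-1)$. In particular, rectifiably connected sets and closures of domains are tame.

The pair $(V,U)$ is a solution of type B exactly when $(-V(x),-U(-p))$ is a solution of type A for the aperture $-T$ and the intensity $L(-p)$. This correspondence preserves all the notions above. From now on we therefore work with type A.

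\section{Comparison of two weak solutions}\label{comp}

Let $(z,w)$ and $(z',w')$ be weak solutions with potentials $(V,U)$ and $(V',U')$. Put
\begin{equation}\label{fg}
f=V-V'=\beta(z-z')\ \text{ on }X,\qquad g=U'-U=\beta(w-w')\ \text{ on }Y.
\end{equation}
The next lemma is standard; the same inequalities are the starting point of \cite{Fo}.

\begin{lemma}\label{basic}
There is a compact set $\Gamma\subset X\times Y$, projecting onto $X$ and onto $Y$, such that for all $(x,p),(x',p')\in\Gamma$
\begin{equation}\label{key}
f(x)=g(p),\qquad |f(x)-f(x')|\le\langle x-x',p-p'\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the support of the image of $I\,dx$ under $x\mapsto(x,P(x))$. It is compact, so its projections are the supports $X$ and $Y$ of the marginals. By Theorem \ref{GOthm} and continuity, $\Gamma$ consists of contact pairs of both solutions. This gives $f(x)=g(p)$. By (\ref{conj}) it also shows that both $V(x)-V(x')$ and $V'(x)-V'(x')$ lie in the interval $[\langle x-x',p'\rangle,\langle x-x',p\rangle]$.
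\end{proof}

To construct solutions it is enough to prescribe them on the supports.

\begin{lemma}\label{extend}
Let $P$ be a plan. Let $v\in C(X)$ and $u\in C(Y)$ satisfy $v(x)+u(p)\ge\langle x,p\rangle$ on $X\times Y$, with equality at $(x,P(x))$ for $I\,dx$-almost all $x$. Then there is a weak solution with $V=v$ on $X$ and $U=u$ on $Y$.
\end{lemma}

\begin{proof}
Equality holds on the set $\Gamma$ built from $P$ as in the previous proof. Put
\[
U(p)=\max_{x\in X}[\langle x,p\rangle-v(x)],\qquad V(x)=\max_{p\in\Tb}[\langle x,p\rangle-U(p)].
\]
Then $U\le u$ on $Y$ and $V\le v$ on $X$. Since $V(x)+U(p)\ge\langle x,p\rangle=v(x)+u(p)$ on $\Gamma$, both inequalities are equalities. The second identity in (\ref{conj}) follows from $V=v$ on $X$ and $V(x)+U(p)\ge\langle x,p\rangle$ on $\Ob\times\Tb$. Finally, $p$ is a subgradient of $V$ at $x$ for $(x,p)\in\Gamma$, so $\nabla V=P$ holds $I\,dx$-almost everywhere.
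\end{proof}

\begin{lemma}\label{split}
A weak solution which splits is not rigid. Conversely, if the function $f$ in (\ref{fg}) is not constant and $|f(X)|=0$, then $(z,w)$ splits.
\end{lemma}

\begin{proof}
Suppose that $(z,w)$ splits. Up to an $I\,dx$-null set, $P$ maps $X_1$ into $Y_1$. These sets carry equal energy, so $P$ also maps $X_2$ into $Y_2$. Let $\e>0$ be the minimum of $V(x)+U(p)-\langle x,p\rangle$ on $X_1\times Y_2$. Lemma \ref{extend} applies to $v=V-\e\mathbf 1_{X_1}$ and $u=U+\e\mathbf 1_{Y_1}$, and shows that $(z,w)$ is not rigid.

For the converse choose $\tau\in(\min f,\max f)$ outside $f(X)=g(Y)$. Let $X_1=\{f>\tau\}$ and $Y_1=\{g>\tau\}$, and let $X_2,Y_2$ be their complements in $X$ and $Y$. All four sets are compact and nonempty. Since $f=g\circ P$ holds $I\,dx$-almost everywhere, $X_1$ and $Y_1$ carry equal energy. On $X_1\times Y_2$ we have
\[
V(x)+U(p)=V'(x)+U'(p)+f(x)-g(p)>\langle x,p\rangle. \qedhere
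\]
\end{proof}

\section{An estimate of Morse--Sard type}\label{sard}

In this section and the next, $c$ and $C$ are positive constants depending only on $n$. A \emph{triadic interval} is an interval $[i3^{-j},(i+1)3^{-j}]\subset[0,1]$ with integers $i,j\ge0$. For an interval $J$ we denote by $J^\circ$ its closed middle third and by $3J$ the concentric interval of triple length.

\begin{definition}
Let $Z\subset\R^n$ be a nonempty finite set, $\phi:Z\to[0,1]$ and $\rho>0$. A triadic interval $J$ is \emph{$\rho$-regular} if $\phi(Z)$ meets $J^\circ$ and
\begin{equation}\label{reg}
|\phi(y)-\phi(y')|\le\frac{|J|}{\rho}\,|y-y'|
\quad\text{whenever } y,y'\in Z,\ \phi(y)\in3J,\ |y-y'|<\rho .
\end{equation}
\end{definition}

\begin{lemma}\label{MS}
For $k=0,\dots,K$ let $h_k\in\{1,\frac13,\frac19,\dots\}$, $\rho_k>0$ and $\lambda_k=h_k/\rho_k$. Suppose that $\rho_{k+1}\le\rho_k/2$ and $\lambda_{k+1}\le\lambda_k/2$. If $M_k$ is the number of $\rho_k$-regular intervals of length $h_k$, then
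\[
\sum_{k=0}^K M_k\,h_k^{1-1/n}\rho_k\le C(\diam Z+\rho_0).
\]
\end{lemma}

We shall assign a volume to each regular interval, in such a way that the total is bounded by the volume of a neighborhood of $Z$. The Sobolev inequality will show that each interval increases the $n$-th root of the volume collected at finer scales by $c\rho_k$.

\begin{proof}
The intervals counted by $M_k$ will be called regular of level $k$. The numbers $h_k$ decrease strictly, so an interval has at most one level.

\emph{Step 1: extension of $\phi$.} Let $d(\xi)=\dist(\xi,Z)$. Whitney's decomposition \cite[Chapter VI]{St} provides a smooth locally finite partition of unity $\{\chi_i\}$ on $\R^n\setminus Z$, points $y_i\in Z$ and a constant $A=A(n)\ge1$ such that
\[
|\xi-y_i|\le A\,d(\xi)\ \text{ on the support of }\chi_i,\qquad \sum_i|\nabla\chi_i|\le A/d .
\]
Put $G=\sum\phi(y_i)\chi_i$ off $Z$ and $G=\phi$ on $Z$. As $Z$ is finite, $G$ is constant near each point of $Z$. Hence $G$ is smooth on $\R^n$.

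Let $r_k=\rho_k/(6A+6)$. For $J$ regular of level $k$ define
\[
Z_J=\phi^{-1}(3J),\qquad d_J=\dist(\cdot,Z_J),\qquad
O_J=\{\xi:\ d_J(\xi)<r_k,\ G(\xi)\in\operatorname{int}J\}.
\]
Suppose that $y\in Z_J$ and $|\xi-y|<r_k$, and let $y'$ be a point of $Z$ nearest to $\xi$. Then $y'$ and all the points $y_i$ which contribute to $G(\xi)$ lie within $\rho_k/6$ of $y$. By (\ref{reg}),
\begin{equation}\label{close}
|G(\xi)-\phi(y)|\le h_k/6,\qquad |\phi(y')-\phi(y)|\le h_k/6 .
\end{equation}
If $\xi\in O_J$, it follows that $y'\in Z_J$. For $\xi\notin Z$ we may then apply (\ref{reg}) at $y'$ in the formula $\nabla G=\sum(\phi(y_i)-\phi(y'))\nabla\chi_i$. Thus
\begin{equation}\label{onO}
d_J=d\quad\text{and}\quad|\nabla G|\le A(A+1)\lambda_k\qquad\text{on }O_J .
\end{equation}

\emph{Step 2: the volumes.} For $J$ regular of level $k$ put
\[
s_J=\Big(\mathbf 1_{\{r_k/2\le d<r_k\}}+\frac{|\nabla G|}{\lambda_k}\Big)\mathbf 1_{O_J},\qquad
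\sigma(J)=\int_{\R^n}s_J\,d\xi .
\]
For all other triadic intervals put $\sigma(J)=0$. The sets $O_J$ of one level are disjoint. The shells $\{r_k/2\le d<r_k\}$ of different levels are disjoint too. At a given point the terms $|\nabla G|/\lambda_k$ that occur are at most $A(A+1)$ by (\ref{onO}), and they at least double from one level to the next. Therefore
\[
\sum_J s_J\le B:=1+2A(A+1).
\]
For any triadic $J$ let $\mu(J)$ be the sum of $\sigma(J')$ over all triadic $J'\subset J$, including $J$. Then
\begin{equation}\label{total}
\mu([0,1])\le B\,|\{d<r_0\}|\le C(\diam Z+\rho_0)^n .
\end{equation}

\emph{Step 3: the gain from one interval.} Let $J$ be regular of level $k$. The function
\[
\psi=\min\Big\{1,\Big(2-\frac{2d_J}{r_k}\Big)_+\Big\}\cdot
\min\Big\{1,\frac{6}{h_k}\dist(G,\R\setminus J)\Big\}
\]
is Lipschitz and vanishes outside $O_J$. Since $d_J=d$ on $O_J$ and $h_k=\lambda_k\rho_k$, we have $|\nabla\psi|\le Cs_J/\rho_k$ almost everywhere. For $E=\{\psi=1\}$ the Sobolev inequality $\|\psi\|_{n/(n-1)}\le C\|\nabla\psi\|_1$ gives
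\[
\sigma(J)\ge c\rho_k|E|^{1-1/n}.
\]
By (\ref{close}), $E$ contains the ball of radius $r_k/2$ about any $y\in Z$ with $\phi(y)\in J^\circ$. It also contains $O_{J'}$ for each regular $J'\subset J^\circ$, because on that set $d_J\le d_{J'}<r_k/2$ and $G\in J^\circ$. Hence $|E|\ge c\rho_k^n$ and $|E|\ge\mu(J^\circ)/B$, and so
\[
\sigma(J)\ge c\rho_k\big(\mu(J^\circ)^{1/n}+\rho_k\big)^{n-1}.
\]
As $(a+b)^n-a^n\le nb(a+b)^{n-1}$ for $a,b\ge0$, we obtain, with a smaller $c$,
\begin{equation}\label{gain}
\big(\mu(J^\circ)+\sigma(J)\big)^{1/n}\ge\mu(J^\circ)^{1/n}+c\rho_k .
\end{equation}

\emph{Step 4: summation.} Put $\Psi(J)=|J|^{1-1/n}\mu(J)^{1/n}$. If $J^-,J^\circ,J^+$ are the thirds of a triadic interval $J$, then $\mu(J)=\mu(J^-)+\mu(J^\circ)+\sigma(J)+\mu(J^+)$. By concavity of the $n$-th root,
\[
\Psi(J)\ge\Big(\frac{|J|}{3}\Big)^{1-1/n}
\Big[\mu(J^-)^{1/n}+\big(\mu(J^\circ)+\sigma(J)\big)^{1/n}+\mu(J^+)^{1/n}\Big].
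\]
Thus $\Psi(J)-\Psi(J^-)-\Psi(J^\circ)-\Psi(J^+)$ is always nonnegative. By (\ref{gain}) it is at least $ch_k^{1-1/n}\rho_k$ when $J$ is regular of level $k$. Since $\Psi$ vanishes on intervals shorter than $h_K$, the sum of these differences over all triadic $J$ is $\Psi([0,1])$. The lemma now follows from (\ref{total}).
\end{proof}

\section{Connection between the supports and the difference of two solutions}\label{conn}

We return to $f$ and $\Gamma$ from section \ref{comp}. Since (\ref{key}) is symmetric, the results below also hold with $(f,X)$ and $(g,Y)$ interchanged. We say that $X$ is \emph{$r$-connected} if any two of its points are joined by a finite sequence in $X$ with steps of length at most $r$.

\begin{proposition}\label{plane}
Let $n=2$. Then $|f(X)|=0$. If $X$ is $r$-connected and $0<r\le D_X/2$, then
\[
\osc_X f\le\frac{C\,D_XD_Y}{\log^2(D_X/r)} .
\]
\end{proposition}

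\begin{proof}
We may assume that $\Delta=\osc_Xf>0$. Let $s=(D_Y/D_X)^{1/2}$, and for $(x,p)\in\Gamma$ put
\[
y=\Delta^{-1/2}(sx+p/s),\qquad \phi(y)=\frac{f(x)-\min f}{\Delta}.
\]
This is Minty's parametrization of a monotone set, rescaled. By (\ref{key}) and the inequality $4\langle a,b\rangle\le|a+b|^2$, the function $\phi$ is well defined and $|\phi(y)-\phi(y')|\le|y-y'|^2$. Its domain has diameter at most $2\theta^{-1/2}$, where $\theta=\Delta/(D_XD_Y)\le1$. Its range is a compact set $F\subset[0,1]$ containing $0$ and $1$.

Take $h_k=9^{-k}$ and $\rho_k=\lambda_k=3^{-k}$. Then (\ref{reg}) always holds. Let $M_k$ be the number of triadic intervals of length $9^{-k}$ whose middle third meets $F$. For each $K$ we apply Lemma \ref{MS} to a finite part of the domain of $\phi$ whose image meets all these middle thirds with $k\le K$. Letting $K\to\infty$, we get
\begin{equation}\label{sum2}
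\sum_{k\ge0}9^{-k}M_k\le C\theta^{-1/2}.
\end{equation}
Let $B_k$ be the union of the middle thirds of all triadic intervals of length $9^{-k}$. We have $3|F\cap B_k|\to|F|$; this is clear for intervals in place of $F$, and follows for measurable sets by approximation. Since $9^{-k}M_k\ge3|F\cap B_k|$, (\ref{sum2}) forces $|F|=0$.

Now let $X$ be $r$-connected and $\e=r/D_X$. By (\ref{key}), $f$ changes by at most $rD_Y$ in a step of length at most $r$. So $F$ meets every closed interval of length $\e/\theta$ in $[0,1]$. If $\theta\ge3\sqrt\e$, then $M_k=9^k$ whenever $9^{-k}\ge\sqrt\e$, and (\ref{sum2}) gives $\theta\le C\log^{-2}(1/\e)$. If $\theta<3\sqrt\e$, the same bound is immediate.
\end{proof}

\begin{remark}\label{bates}
The first assertion also follows from known results. Extend $V$ and $V'$ to $\R^2$ by (\ref{conj}). The difference of their Moreau envelopes is of class $C^{1,1}$, and for $(x,p)\in\Gamma$ it has a critical point at $x+p$ with value $f(x)$. By \cite{Ba}, the critical values of a $C^{1,1}$ function on $\R^2$ form a null set.
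\end{remark}

\begin{proposition}\label{path}
Let $n\ge2$. For every path $\gamma$ in $X$,
\[
|f(\gamma(1))-f(\gamma(0))|\le\frac{C\,D_Y}{S(\gamma)} .
\]
In particular, $f$ is constant on every tame subset of $X$.
\end{proposition}

\begin{proof}
Reversing $\gamma$ if necessary, assume that $\Delta=f(\gamma(1))-f(\gamma(0))>0$. Put $F(t)=(f(\gamma(t))-f(\gamma(0)))/\Delta$. For $\tau\in[0,1]$ let $t(\tau)$ be the first time at which $F=\tau$, and let $x(\tau)=\gamma(t(\tau))$. Choose $p(\tau)$ with $(x(\tau),p(\tau))\in\Gamma$ and put $y(\tau)=p(\tau)/\Delta$. By (\ref{key}),
\begin{equation}\label{young}
|\tau-\tau'|\le|x(\tau)-x(\tau')|\,|y(\tau)-y(\tau')| .
\end{equation}
In particular $y$ is injective, and we can define $\phi(y(\tau))=\tau$.

\emph{Step 1: one scale.} Let $m=3^j$, $h=1/m$ and $\delta\ge\delta_m(\gamma)$. Let $Z$ be a finite set of points $y(\tau)$ which includes those for which $\tau$ is the midpoint of a triadic interval of length $h$. We claim that at least $m/2$ of these intervals are $\rho$-regular for $\rho=h/(26\delta)$.

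Cut $\gamma$ at times $t_1\le\dots\le t_{m-1}$ into pieces of diameter at most $\delta$. Put $b_i=\max_{[0,t_i]}F$, and for an interval $H$ let $\kappa(H)$ be the number of indices $i$ with $b_i\in H$. Since $t(\tau)\le t_i$ exactly when $\tau\le b_i$, we have
\[
|x(\tau)-x(\tau')|\le\delta\,\big(1+\kappa([\tau,\tau'])\big)\qquad\text{for }\tau\le\tau' .
\]
Call $H$ heavy if it is a union of consecutive triadic intervals of length $h$ and $\kappa(H)>4|H|/h$. A minimal family of heavy intervals covering their union covers no point more than twice. The union therefore has measure at most $2m\cdot h/4=1/2$. So at least $m/2$ triadic intervals $J$ of length $h$ lie in no heavy interval.

Take such a $J$, and let $\tau\in3J\cap[0,1]$ and $\tau'\in[0,1]$. Some union $H$ of consecutive triadic intervals of length $h$ contains $J$, $\tau$ and $\tau'$, and has $|H|\le|\tau-\tau'|+3h$. It is not heavy, so (\ref{young}) gives
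\[
|\tau-\tau'|\le\delta\Big(13+\frac{4|\tau-\tau'|}{h}\Big)|y(\tau)-y(\tau')| .
\]
If $|y(\tau)-y(\tau')|<\rho$, the second term can be absorbed on the left, and we get $|\tau-\tau'|\le26\delta\,|y(\tau)-y(\tau')|$. This is (\ref{reg}), and the claim is proved.

\emph{Step 2: choice of scales.} Fix $\e>0$ and put
\[
\lambda_j=26\max\{\delta_{3^j}(\gamma),\,\e\,3^{-j(1-1/n)}\},\qquad
\rho_j=\frac{3^{-j}}{\lambda_j},\qquad
e_j=3^{j/n}\rho_j=\frac{3^{-j(1-1/n)}}{\lambda_j}.
\]
Merging pieces in threes shows that $\delta_{3m}\le\delta_m\le3\delta_{3m}$. Hence $\lambda_{j+1}\le\lambda_j\le3\lambda_{j+1}$ and $\rho_{j+1}\le\rho_j\le3\rho_{j+1}$. Both sequences tend to zero. We thin them out in the way that is usual for quasi-concave sequences: $j_0=0$, and $j_{k+1}$ is the least $j$ for which both $\lambda_j\le\lambda_{j_k}/2$ and $\rho_j\le\rho_{j_k}/2$.

On the block $j_k\le j<j_{k+1}$ at least one of the two sequences varies by a factor less than $2$. If $\lambda_j$ does, then $e_j\le2\cdot3^{-(j-j_k)(1-1/n)}e_{j_k}$ on the block. If $\rho_j$ does, then $e_j\le6\cdot3^{-(j_{k+1}-j)/n}e_{j_{k+1}}$ on the block. Consequently $\sum_je_j\le C\sum_ke_{j_k}$.

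Apply Lemma \ref{MS} to the scales $j_0,\dots,j_K$, with $Z$ large enough for Step 1 at each of them. We have $\diam Z\le D_Y/\Delta$. Also $\rho_0\le D_Y/\Delta$, since $\Delta\le\delta_1(\gamma)D_Y$ by (\ref{key}). As $M_k\ge3^{j_k}/2$, the lemma gives $\sum_{k\le K}e_{j_k}\le CD_Y/\Delta$. Let $K\to\infty$ and then $\e\to0$. Since $\delta_m$ is nonincreasing, we obtain
\[
S(\gamma)\le C\sum_{j\ge0}\frac{3^{-j(1-1/n)}}{\delta_{3^j}(\gamma)}\le\frac{CD_Y}{\Delta}.
\]
The last assertion of the proposition follows by continuity of $f$.
\end{proof}

\section{Examples of non-uniqueness}\label{ex}

We show that neither proposition of the previous section can be improved.

\begin{proposition}\label{whit}
Let $n\ge3$, and let $d_1\ge d_2\ge\dots>0$ satisfy $\sum m^{1/n-2}/d_m<\infty$. There are balls $\Omega,T$ and intensities $I\in C_c^\infty(\Omega)$, $L\in C_c^\infty(T)$ with the following properties. Any two points of $X$ are joined in $X$ by a path with $\delta_m=O(d_m)$, the set $Y$ is homeomorphic to $X$, and the weak solutions are not rigid.
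\end{proposition}

\begin{proof}
Here constants may depend on $n$ and on the sequence $(d_m)$.

\emph{Step 1: the scales.} Let $N=2^n$ and $\e_k=2^{-k(n-1)}/d_{N^k}$ for $k\ge0$. Grouping the terms with $N^k\le m<N^{k+1}$ in the given series, we see that $\sum\e_k<\infty$. The sequence $\eta_k=\sum_j(3/4)^{|j-k|}\e_j$ is summable too, and it satisfies $\eta_k\ge\e_k$ and $3/4\le\eta_{k+1}/\eta_k\le4/3$. Put $a_k=2^{-k(n-1)}/\eta_k$. Since $n\ge3$,
\begin{equation}\label{ak}
a_k\le d_{N^k},\qquad \frac{3}{2N}\le\frac{a_{k+1}}{a_k}\le\frac13,\qquad
\sum_k\frac{2^kN^{-k}}{a_k}<\infty .
\end{equation}

\emph{Step 2: a function of Whitney's type.} Let $Q=[-1,1]^n$, let $c_1,\dots,c_N$ be the points of $\{\pm\frac12\}^n$, and let $Q_j=c_j+\frac13Q$. Denote the first coordinate vector by $e$. Fix a smooth function $\Theta:\R^n\setminus\{0\}\to[0,1]$, homogeneous of degree zero, equal to $0$ near $-e$ and to $1$ near $e$.

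By general position there are disjoint polygonal arcs $\Lambda_0,\dots,\Lambda_N$ which, apart from their ends, lie in $\operatorname{int}Q\setminus\bigcup Q_j$, and which run as follows: $\Lambda_0$ from $-e$ to $c_1-e/3$; $\Lambda_j$ from $c_j+e/3$ to $c_{j+1}-e/3$ for $0<j<N$; and $\Lambda_N$ from $c_N+e/3$ to $e$. Choose a smooth $\Phi:\R^n\setminus\{c_1,\dots,c_N\}\to[0,1]$ with
\[
\Phi(x)=
\begin{cases}
\Theta(x)&\text{near }\R^n\setminus\operatorname{int}Q,\\
\big(j-1+\Theta(x-c_j)\big)/N&\text{near }Q_j,\ x\ne c_j,\\
j/N&\text{near }\Lambda_j .
\end{cases}
\]
This is possible because the listed sets meet only at the ends of the arcs, and near these points the prescriptions agree.

We now define cubes, each carrying a number $b$. The cube of generation $0$ is $a_0Q$, with $b=0$. A cube $x_0+a_kQ$ of generation $k$ with number $b$ has $N$ children $x_0+a_kc_j+a_{k+1}Q$, with numbers $b+(j-1)N^{-k-1}$. Its \emph{shell} is the cube with the interiors of the children removed. Let $\mathcal C$ be the Cantor set of points which lie in cubes of all generations. Put $f=\Theta$ outside $a_0Q$, and
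\[
f(x)=b+N^{-k}\,\Phi\big((x-x_0)/a_k\big)\qquad\text{on the shell of }x_0+a_kQ .
\]
On both sides of the boundary of this cube $f=b+N^{-k}\Theta(x-x_0)$, so $f$ is smooth off $\mathcal C$. Within the cube its values lie in $[b,b+N^{-k}]$, so $f$ extends continuously to $\mathcal C$. By the lower bound on $a_{k+1}/a_k$, the rescaled shells stay at a fixed distance from the points $c_j$. Hence, for some constant $B$,
\begin{equation}\label{hess}
\|D^2f\|\le BN^{-k}a_k^{-2}\ \text{ on shells of generation }k,\qquad
\|D^2f\|\le Ba_0^{-2}\ \text{ outside }a_0Q .
\end{equation}

In the cube $x_0+a_kQ$ take the arcs $x_0+a_k\Lambda_j$ and prolong them by the segments from $x_0+a_k(c_i\pm e/3)$ to $x_0+a_kc_i\pm a_{k+1}e$. We call the resulting $N+1$ arcs \emph{links} of generation $k$. Each has length at most $Ca_k$, and $f$ is constant in a neighborhood of each.

\emph{Step 3: the path.} Call the segment from $x_0-a_ke$ to $x_0+a_ke$ the axis of the cube. Start with the axis of $a_0Q$. At stage $k$ replace the axis of each cube of generation $k$, on the same parameter interval, by the path which runs alternately through its links and the axes of its children. These paths converge uniformly to a path $\gamma$ whose image is the union of $\mathcal C$ and all links. We have $f(\gamma(0))=0$ and $f(\gamma(1))=1$.

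For each $k$, the path $\gamma$ consists of $N^k$ pieces lying in cubes of generation $k$ and at most $CN^k$ links of earlier generations. By (\ref{ak}), $N^{j+1}a_{j+1}\ge\frac32N^ja_j$, so these links have total length at most $CN^ka_k$. Therefore
\begin{equation}\label{cut}
\gamma\text{ can be cut into at most }CN^k\text{ pieces of diameter at most }Ca_k .
\end{equation}

\emph{Step 4: convex potentials.} The cubes of generation $k$ have the same projection $E_k$ on each coordinate axis. Although there are $N^k$ cubes, $E_k$ consists of only $2^k$ intervals of length $2a_k$. By the last property in (\ref{ak}), the function
\[
\theta''=Ba_0^{-2}+B\sum_{k\ge0}N^{-k}a_k^{-2}\,\mathbf 1_{E_k}
\]
is locally integrable on $\R$. Let $\theta\in C^1(\R)$ be a second primitive of it, and put
\[
v_0(x)=\sum_{i=1}^n\theta(x_i),\qquad v_1=v_0+f .
\]
The function $v_0$ is convex, and $P=\nabla v_0$ is a homeomorphism of $\R^n$.

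The function $v_1$ is convex as well. Indeed, take a line which misses $\mathcal C$ and is parallel to no coordinate hyperplane. Along it $v_1$ has a locally absolutely continuous derivative. Its second derivative is nonnegative almost everywhere by (\ref{hess}), because all coordinates of a point in a shell of generation $k$ belong to $E_k$. Such lines are dense among all lines, since the projection of $\mathcal C$ on any hyperplane has measure at most $CN^ka_k^{n-1}\le C(2^n3^{1-n})^k$, which tends to zero. Convexity on all lines follows by continuity.

\emph{Step 5: the intensities.} Around each link of generation $k$ take an open neighborhood of constant radius at most $a_k$ on which $f$ is constant. Let $O$ be the union of these neighborhoods and $X=\bar O$. The set $X$ is the union of $\mathcal C$ and the closures of the neighborhoods. Hence any two of its points are joined in $X$ by a segment, a part of $\gamma$, and another segment. Such a path again satisfies (\ref{cut}), since $a_0/a_k\le N^k$. As $a_k/a_{k+1}$ is bounded, a shift of the index gives $\delta_m\le Ca_{k+1}\le Cd_m$ for $N^k\le m<N^{k+1}$.

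Off a closed null subset of $\R$ the function $\theta''$ is locally constant. So $P$ is locally affine and invertible on a dense open subset $O'$ of $O$. Choose nonnegative functions $I_l\in C_c^\infty(O')$, $l\ge1$, whose sets of positivity cover $O'$. The image of $I_l\,dx$ under $P$ has a density $L_l\in C_c^\infty(\R^n)$. If the numbers $\alpha_l>0$ decrease fast enough, then $I=\sum\alpha_lI_l$ and $L=\sum\alpha_lL_l$ are smooth. Their supports are $X$ and $Y=P(X)$, and $P$ is a plan. Let $\Omega\supset X$ and $T\supset Y$ be open balls.

On $O$ we have $\nabla v_0=\nabla v_1=P$. By continuity, $P(x)$ is a subgradient of both convex functions at every $x\in X$. For $i=0,1$ define $u_i$ on $Y$ by $u_i(P(x))=\langle x,P(x)\rangle-v_i(x)$. Lemma \ref{extend} applies to both pairs $(v_i,u_i)$. It gives two weak solutions whose first reflectors differ on $X$ by the nonconstant function $f/\beta$.
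\end{proof}

The second example is a discrete form of the Ces\`aro--Koch curve.

\begin{proposition}\label{koch}
Let $n=2$. There is $c>0$ such that for every integer $k\ge10$ there are data for which $1\le D_X=D_Y\le2$, the set $X$ is $2^{-k/2}$-connected, and two weak solutions satisfy $\osc_Xf\ge c/k^2$.
\end{proposition}

\begin{proof}
Take an isosceles triangle with base $1$ and base angles $\pi/4-1/k$. It contains two similar triangles which have its legs as bases. They lie on opposite sides of its axis of symmetry and are separated at its apex by an angle $4/k$. Their ratio of similarity $q$ satisfies $2q^2=1/(1+\sin(2/k))$, so that
\[
e^{-2}2^{-l}\le q^{2l}\le2^{-l}\qquad\text{for }0\le l\le k .
\]
After $k$ such subdivisions the bases form a polygon with vertices $x_0,\dots,x_{2^k}$ and sides $q^k\le2^{-k/2}$. Each triangle of generation $l$ corresponds to a range of $2^{k-l}+1$ consecutive indices. We claim that, with an absolute constant $c_0>0$,
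\begin{equation}\label{sep}
|x_i-x_j|^2\ge c_0k^{-2}2^{-k}|i-j| .
\end{equation}
This is clear if $|i-j|\le1$. If $j\ge i+2$, the smallest triangle whose range contains $i$ and $j$ has apex $x_m$ with $i<m<j$. By symmetry assume that $m-i\ge(j-i)/2$. The gap at the apex gives $|x_i-x_j|\ge\sin(4/k)\,|x_i-x_m|$. Now take the smallest triangle whose range ends at $m$ and contains $i$, and let $l$ be its generation. Its axis of symmetry weakly separates $x_i$ from $x_m$, so $|x_i-x_m|\ge q^l/2$. Since $2^{k-l}\ge m-i$, (\ref{sep}) follows.

Let $X=Y$ be the union of very small closed discs centered at the $x_i$. Let $I=L=\mathbf 1_X$, and let $\Omega=T$ be a disc containing $X$. On the $i$-th disc put $f=\frac18c_0k^{-2}2^{-k}i$. By (\ref{sep}), $|f(x)-f(p)|\le|x-p|^2/2$ on $X\times X$. So Lemma \ref{extend} applies, with the identity as plan, both to $(|x|^2/2,\,|p|^2/2)$ and to $(|x|^2/2-f,\,|p|^2/2+f)$.
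\end{proof}

\section{Uniqueness of the reflectors in the two-reflector problem}\label{main}

We can now answer Problem \ref{prob}.

\begin{theorem}\label{mainthm}
The following statements hold for weak solutions of type A and for weak solutions of type B.
\begin{enumerate}
\item[(i)] Suppose that $n=2$, or that one of $X$, $Y$ is a countable union of tame sets. Then a weak solution is rigid if and only if it does not split.
\item[(ii)] Weak solutions are rigid if $n=2$ and one of $X$, $Y$ is connected. For every $n\ge2$ they are rigid if one of $X$, $Y$ is tame. If $X$ is not connected, there are $T$ and $L$ for which they are not rigid.
\item[(iii)] Let $n\ge3$ and $d_1\ge d_2\ge\dots>0$. Consider all data for which any two points of $X$ are joined in $X$ by a path with $\delta_m=O(d_m)$. Weak solutions are rigid for all such data if and only if
\[
\sum_{m=1}^\infty\frac{1}{m^{2-1/n}\,d_m}=\infty .
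\]
If the series converges, rigidity fails even for some smooth intensities with both supports path connected.
\end{enumerate}
\end{theorem}

\begin{proof}
By the last paragraph of section \ref{stat} it suffices to consider type A.

(i) A solution which splits is not rigid, by Lemma \ref{split}. Suppose that $(z,w)$ is not rigid. By Lemma \ref{basic} there is a second solution for which $f$ is not constant, and $f(X)=g(Y)$. If $n=2$, this set is null by Proposition \ref{plane}. Under the other hypothesis it is countable by Proposition \ref{path}. In both cases $(z,w)$ splits by Lemma \ref{split}.

(ii) No solution splits when a support is connected, so the first two assertions follow from (i). If $X$ is not connected, take $T=\Omega$, $L=I$, $z=\beta/2$ and $w=0$. This is a weak solution whose only contact pairs are the pairs $(x,x)$. It splits, and so it is not rigid.

(iii) If the series diverges, then $X$ is tame and (ii) applies. If it converges, Proposition \ref{whit} gives the example.
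\end{proof}

If $I>0$ in $\Omega$, then $X=\Ob$ is tame. Thus (ii) contains the uniqueness of reflectors proved in \cite[Corollary 7.2]{GO}.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] Let $n=2$ and let $X$ be $r$-connected, $0<r\le D_X/2$. For any two weak solutions of the same type there is a constant $a$ such that
\[
\max_X|z'-z-a|=\max_Y|w'-w-a|\le\frac{C\,D_XD_Y}{\beta\,\log^2(D_X/r)},
\]
where $C$ is an absolute constant. The order of this bound as $r\to0$ is sharp.
\item[(b)] Let $n\ge3$ and $q\ge1$. Connectedness of $X$ by paths of finite $q$-variation implies rigidity if and only if $q\le n/(n-1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Lemma \ref{basic} and Propositions \ref{plane} and \ref{koch}. In (b), $X$ is tame if $q\le n/(n-1)$. For the converse use Theorem \ref{mainthm}(iii) with $d_m=m^{1/n-1}\log^2m$ for large $m$. In any partition of a path the $m$-th largest increment is at most $\delta_m$, since a parameter interval with a larger increment contains one of the $m-1$ optimal cuts in its interior. As $\sum d_m^q<\infty$ for every $q>n/(n-1)$, the connecting paths have finite $q$-variation for all these $q$.
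\end{proof}

\begin{remark}\label{costs}
Section \ref{conn} uses only the continuity of $f$ and the inequality in (\ref{key}) on a compact set projecting onto $X$. Consider any two probability measures on $\R^n$ with compact supports $X,Y$, a cost $c\in C^2(\R^n\times\R^n)$, and an optimal coupling $\pi$. Let $(\varphi,\psi)$ be continuous Kantorovich potentials, so that $\varphi(x)+\psi(p)\le c(x,p)$ on $X\times Y$ with equality on the support of $\pi$. Let $\Lambda$ bound $\|D_x^2c\|$ on $\operatorname{conv}X\times Y$. For $(x,p)$ in the support of $\pi$, Taylor's formula shows that $\Lambda x-\nabla_xc(x,p)$ is a subgradient at $x$, relative to $X$, of $\Lambda|x|^2/2-\varphi$. This vector does not depend on $\varphi$. Hence the difference of two potentials satisfies the inequality in (\ref{key}) on the set of pairs $(x,\Lambda x-\nabla_xc(x,p))$.

It follows that the potentials are unique on the supports, up to a constant, if $X$ is tame, or if $n=2$ and $X$ is connected. The latter case includes the graph of Brownian motion mentioned in \cite{Fo}. For $C^2$ costs and compact supports, Open problem 2 of \cite{Fo} therefore has a positive answer in $\R^2$ and, by Proposition \ref{whit}, a negative answer in $\R^n$ for every $n\ge3$. The rectifiable case in \cite{Fo} also allows costs that are only $C^1$ and one unbounded support; we have not considered these.
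\end{remark}

\end{document}
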